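\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}

\title{A Transversal Counterpart of Crapo's Theorem on Single-Element
  Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We describe the set $T(M)$ of all rank-preserving single-element
  transversal extensions of a transversal matroid $M$, under the weak
  order.  We first show that the minimal presentations of $M$ are the
  bases of a matroid on the set of cocircuits of $M$.  The transversal
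  extensions are given by the independent sets of this matroid, and we
  deduce that $T(M)$ is always ranked and shellable.  We then
  determine exactly when $T(M)$ is a lattice, which settles a question
  of Bonin and de Mier for every transversal matroid, and exactly when
  $T(M)$ is closed under the joins of Crapo's lattice of all
  extensions.  Both criteria are stated in terms of matchings in the
  maximal presentation, and both can be tested in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Crapo \cite{crapo} described all single-element extensions of a
matroid and showed that, under the weak order, they form a lattice.
Bonin and de Mier \cite{extpres} began the corresponding study for
transversal matroids.  Given a presentation $\mcA$ of a transversal
matroid $M$ of rank $r$, they considered the ordered set $T_\mcA$ of
the extensions obtained by adding a new element to some of the sets in
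$\mcA$.  They showed that $T_\mcA$ has $2^r$ elements precisely when
$\mcA$ is minimal, and that the set $T(M)$ of all rank-preserving
transversal extensions of $M$ is the union of the sets $T_\mcA$ with
$\mcA$ minimal.  Bonin \cite{bonin} proved that each $T_\mcA$ is a
distributive lattice and that any two of these lattices meet in a
common sublattice.  These results concern one or two presentations at
a time, and the question that motivates them is global: is $T(M)$ a
lattice \cite[Problem 4.1]{extpres}?  Fink and Olarte \cite{foext}
carried the results of \cite{extpres} over to valuated matroids, and
recorded as open the related question of whether $T(M)$ is a
sublattice of Crapo's lattice.  In this paper we describe $T(M)$ as a
whole, and we determine the matroids for which it is a lattice.

A small case shows what to expect.  Represent $U_{3,4}$ by four points
in general position in the real projective plane.  The cocircuits are
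the complements of the six lines through pairs of these points.  Three
cocircuits form a presentation precisely when the three lines have no
common point, and each transversal extension is obtained by placing a
point freely on the intersection of some of the lines of such a
triple.  Thus, the minimal presentations are the bases of the matroid
of the six lines, and $T(U_{3,4})$ is the lattice of flats of that
matroid, turned upside down.  For a general transversal matroid, the
hyperplanes of a generic representation play the role of the lines,
but linear independence of their normal vectors is no longer enough.
When some sets in the maximal presentation contain others, what
matters is the independence of certain leading parts of these vectors.

In Section \ref{sec:structure} we make this precise.  We show that the
minimal presentations of any transversal matroid $M$ are the bases of
a matroid $\Delta(M)$ on the cocircuits of $M$ (Theorem
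\ref{thm:exchange}).  We identify $T(M)$ with an ordered set of
subspaces, namely those spanned by independent sets of $\Delta(M)$,
and we read off the hyperplanes that span the new element in each
transversal extension (Theorem \ref{thm:iso} and Corollary
\ref{cor:crapo}).  It follows that $T(M)$ is ranked, that each of its
chains lies in a single Boolean lattice $T_\mcA$, and that it is
shellable (Theorems \ref{thm:ranked} and \ref{thm:shell}).

In Section \ref{sec:lattice} we prove a necessary and sufficient
condition for $T(M)$ to be a lattice, and another for it to be closed
under the joins of Crapo's lattice; each can be tested in polynomial
time from any presentation (Theorem \ref{thm:main}).  For $T(M)$ not
to be a lattice, the maximal presentation must contain a
\emph{diamond}, that is, two incomparable sets together with a common
subset and a common superset, and there must be a matching of a
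particular kind around that diamond.  Section \ref{sec:applic} shows
that for fundamental transversal matroids without coloops the diamond
alone decides the question, and that in general it does not.  We do
not treat valuated matroids.

Several earlier results are close to those in Section
\ref{sec:structure}.  Brualdi and Dinolt \cite{brudin} characterized
the presentations of a transversal matroid, and Fink and Olarte
\cite{fopres} did so for valuated matroids.  Lemma \ref{lem:generic}
is a variant of the theorem of Marcott \cite{marcott} that the locus
in the Grassmannian given by a presentation depends only on the
matroid.  When $M$ is uniform, $\Delta(M)$ is the matroid of a very
generic discriminantal arrangement, whose flats were found by
Athanasiadis \cite{ath}, confirming a conjecture of Bayer and Brandt
\cite{bb}; in that case Theorem \ref{thm:exchange} is a form of the
known description of the zero patterns attained by generic codes (see
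\cite{bgm}).  For matroid terminology we follow Oxley \cite{oxley}.

\section{Background}\label{sec:background}

Throughout, $M$ is a transversal matroid of rank $r\geq 1$ on the set
$E$, and $[r]$ denotes $\{1,2,\ldots,r\}$.  A \emph{matching} of a set
system $\mcA=(A_i:i\in U)$ is an injection $\mu:J\to E$, with
$J\subseteq U$, such that $\mu(j)\in A_j$ for each $j\in J$.  Its
image is a \emph{partial transversal} of $\mcA$, and is a
\emph{transversal} if $J=U$.  The partial transversals are the
independent sets of a matroid $M[\mcA]$ \cite{ef}.  If $\mcA$ presents
$M$, then so does the subsystem used by a matching onto a basis, so we
require every \emph{presentation} of $M$ to have exactly $r$ sets.
For $X\subseteq E$, set $s_\mcA(X)=\{i: A_i\cap X\ne\emptyset\}$.  A
set is \emph{cyclic} if it is a union of circuits.  The first lemma is
a standard consequence of Hall's theorem (see \cite[Section
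2]{bonin}).

\begin{lemma}\label{lem:support}
  Let $\mcA$ be a presentation of a transversal matroid.  If $X$ is
  cyclic, then $|s_\mcA(X)|=r(X)$.  If $X$ is a circuit and $e\in X$,
  then $s_\mcA(X-e)=s_\mcA(X)$.
\end{lemma}

Presentations are ordered by termwise inclusion.  The next lemma
collects results of Bondy and Welsh \cite{bw}, Mason \cite{mason},
Bondy \cite{bondy}, and Las Vergnas \cite{mlv}.

\begin{lemma}\label{lem:pres}
  Let $\mcA=(A_i:i\in[r])$ be a presentation of $M$.
  \begin{enumerate}
  \item For $e\in E-A_i$, adding $e$ to $A_i$ gives a presentation of
    $M$ if and only if $e$ is a coloop of $M\del A_i$.
  \item Up to reindexing, $M$ has only one maximal presentation.
  \item The presentation $\mcA$ is minimal if and only if each $A_i$
    is a cocircuit of $M$.
  \end{enumerate}
\end{lemma}

By part (1), a presentation is maximal precisely when the complement
of each of its sets is cyclic, and the maximal presentation can be
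computed from any presentation in polynomial time.

An \emph{extension} of $M$ will mean a matroid $N$ of rank $r$ on
$E\cup x$ with $N\del x=M$.  For such an $N$, let $\mcC(N)$ be the set
of cocircuits $C$ of $M$ for which $x\in\cl_N(E-C)$.  The bases of $N$
that contain $x$ are the sets $B\cup x$ where $B$ is a basis of a
hyperplane $E-C$ with $C\notin\mcC(N)$.  Hence $\mcC(N)$ determines
$N$, and the weak order is given by
\begin{equation}\label{eq:weak}
  N\leq_w N' \quad\text{if and only if}\quad \mcC(N)\supseteq \mcC(N').
\end{equation}
Crapo \cite{crapo} showed that the extensions form a lattice, in which
the join of $N$ and $N'$ corresponds to $\mcC(N)\cap\mcC(N')$.  For
$Z\subseteq E$, the \emph{principal extension} $M+_Zx$ corresponds to
the set of cocircuits that are disjoint from $Z$.

We write $T(M)$ for the set of transversal extensions of $M$, under
the weak order.  For a presentation $\mcA$ and $I\subseteq[r]$, the
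system $\mcA^I$ is obtained by adding $x$ to the sets $A_i$ with $i\in
I$, and $T_\mcA=\{M[\mcA^I]:I\subseteq [r]\}$.  We need the following
result of Bonin and de Mier \cite[Theorem 3.3]{extpres}.

\begin{lemma}\label{lem:bdm}
  Each member of $T(M)$ is $M[\mcA^I]$ for some minimal presentation
  $\mcA$ of $M$ and some $I\subseteq[r]$.
\end{lemma}

Finally, we fix a representation.  Let $\mcD=(D_i:i\in[r])$ be the
maximal presentation of $M$.  Let $G$ be a real matrix with rows
$v_1,v_2,\ldots,v_r$ and with columns indexed by $E$, in which $v_i$
has support $D_i$ and the nonzero entries are algebraically
independent over $\mathbb{Q}$.  A square submatrix $G[J,X]$ is
nonsingular if and only if $X$ is a transversal of $(D_j:j\in J)$, so
$G$ represents $M$.  Let $V$ be the row space of $G$, and for
$Z\subseteq E$ set
$$V(Z)=\{y\in V: y(e)=0\text{ for all } e\in Z\}.$$
This space has dimension $r-r(Z)$.  Each cocircuit $C$ is the support
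of a vector $y_C\in V$, unique up to a scalar, and $V(Z)$ is spanned
by the vectors $y_C$ with $C\cap Z=\emptyset$.  For a set $Y$ of
cocircuits, $\langle Y\rangle$ denotes the span of $\{y_C:C\in Y\}$.

\section{A matroid of presentations and the ordered set
  $T(M)$}\label{sec:structure}

\subsection{Leading parts}

A \emph{type} is a set that occurs in $\mcD$.  A \emph{lower set} is a
subset $U$ of $[r]$ such that if $i\in U$ and $D_j\subseteq D_i$, then
$j\in U$.  For a lower set $U$, let $V_U$ be the span of $\{v_i:i\in
U\}$.  Each type $D$ gives two lower sets, $\{i:D_i\subseteq D\}$ and
$$U_D=\{i:D_i\subsetneq D\};$$
we write $V_D$ and $V_D^-$, respectively, for the corresponding
spaces.  The set $E-D$ is cyclic, so by Lemma \ref{lem:support} its
rank is $r-\dim V_D$.  Since $V_D\subseteq V(E-D)$, we get
\begin{equation}\label{eq:VD}
  V_D=V(E-D).
\end{equation}
Let $\pi_D$ be the linear map on $V$ that fixes $v_i$ if $D_i=D$ and
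sends all other rows to $0$.

A vector $y$ \emph{has type} $D$ if $y\in V_D-V_D^-$.  This says that
$D$ is the greatest of the sets $D_i$ for which $v_i$ occurs in $y$,
so a vector has at most one type.  The \emph{leading part} $\hat y$ of
$y$ is $\pi_D(y)$ if $y$ has type $D$, and is $0$ if $y$ has no type.
A family of vectors is \emph{admissible} if their leading parts are
linearly independent.  A subspace of $V$ is \emph{split} if it is
spanned by an admissible family.

\begin{lemma}\label{lem:adm}
  Let $Y$ be an admissible family, and let $L$ be its span.
  \begin{enumerate}
  \item The family $Y$ is linearly independent.
  \item For each lower set $U$, the space $L\cap V_U$ is spanned by
    $Y\cap V_U$, and so is split.
  \item If $y=\sum_{z\in Y}c_zz$ is in $V_D$, then $\pi_D(y)=\sum
    c_z\hat z$, summed over the $z$ of type $D$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $y=\sum c_zz$, with some $c_z$ nonzero.  Let $D'$ be any maximal
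  member of the set of types of the vectors $z$ with $c_z\neq0$.  Then
  $\pi_{D'}(y)$ is the sum of the terms $c_z\hat z$ with $z$ of type
  $D'$, and so is not $0$.  Part (1) follows.  If $y\in V_U$, then
  each such $D'$ is $D_i$ for some $i\in U$, so each $z$ with $c_z\neq
  0$ is in $V_U$.  This gives part (2), and shows that if $y\in V_D$,
  then only vectors whose types are subsets of $D$ occur in $y$; part
  (3) follows.
\end{proof}

The greatest size of an admissible family in a subspace $L$ is
$$\rho(L)=\sum_{\text{types }D}\dim\pi_D(L\cap V_D).$$
By Lemma \ref{lem:adm}, $\rho(L)\leq\dim L$, with equality precisely
when $L$ is split.

\begin{lemma}\label{lem:top}
  A subspace $L$ of $V_D$ is split if and only if $L\cap V_D^-$ is
  split.
\end{lemma}

\begin{proof}
  Passing from $L$ to $L\cap V_D^-$ lowers both the dimension and
  $\rho$ by $\dim\pi_D(L)$.
\end{proof}

\subsection{The matroid $\Delta(M)$}

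Let $\Delta(M)$ be the matroid on the set of cocircuits of $M$ in
which $C$ is represented by the vector $\hat y_C$.  The \emph{type} of
$C$ is that of $y_C$, so the non-loops of $\Delta(M)$ are the
cocircuits that have a type.  The next lemma says that the one matrix
$G$ is generic for all minimal presentations at once.

\begin{lemma}\label{lem:generic}
  Let $\mcA=(C_i:i\in[r])$ be a minimal presentation of $M$, and let
  $G_\mcA$ be the matrix with rows $y_{C_1},y_{C_2},\ldots,y_{C_r}$.
  A square submatrix $G_\mcA[J,X]$ is nonsingular if and only if $X$
  is a transversal of $(C_j:j\in J)$.
\end{lemma}

\begin{proof}
  Since $y_{C_j}$ has support $C_j$, the condition is necessary.  For
  sufficiency, use Lemma \ref{lem:pres} to reindex $\mcA$ so that
  $C_i\subseteq D_i$ for all $i$, and regard the nonzero entries of
  $G$ as indeterminates.  Fix a basis $B_i$ of the hyperplane $E-C_i$.
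  We may take $y_{C_i}(e)$ to be the determinant of the matrix that
  consists of the columns of $G$ in $B_i$, followed by column $e$.
  All entries of $G_\mcA$ are then integer polynomials in the
  indeterminates.

  For each $i$, set the entries of $v_i$ in the columns $D_i-C_i$ to
  $0$.  This turns $G$ into a generic matrix $G'$ for $\mcA$, and $G'$
  also represents $M$.  It therefore turns $y_{C_i}$ into a vector in
  the row space of $G'$ whose support is $C_i$.  Row $i$ of $G'$ is
  another such vector and $C_i$ is a cocircuit, so the two are
  proportional.  If $X$ is a transversal of $(C_j:j\in J)$, then $\det
  G'[J,X]\neq 0$, so $\det G_\mcA[J,X]$ has a nonzero specialization,
  and so is nonzero.
\end{proof}

In the next result we disregard the order of the sets in a
presentation.

\begin{thm}\label{thm:exchange}
  The minimal presentations of $M$ are the bases of the matroid
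  $\Delta(M)$.  In particular, if $\mcA$ and $\mcB$ are minimal
  presentations of $M$, then for each set $C$ in $\mcA$ there is a set
  $C'$ in $\mcB$ such that interchanging $C$ and $C'$ gives two
  minimal presentations of $M$.
\end{thm}

\begin{proof}
  Let $(C_i:i\in[r])$ be a minimal presentation, indexed so that
  $C_i\subseteq D_i$.  By Lemma \ref{lem:generic}, the vectors
  $y_{C_i}$ form a basis of $V$, and by equation (\ref{eq:VD}),
  $y_{C_i}\in V_{D_i}$.  List the types in an order that extends
  inclusion.  The matrix that expresses the vectors $y_{C_i}$ in terms
  of the rows $v_i$ is then block triangular, with one diagonal block
  for each type.  This matrix is invertible, so its diagonal blocks
  are invertible.  Thus, $C_i$ has type $D_i$ and the vectors $\hat
  y_{C_i}$ are independent.  Hence $\Delta(M)$ has rank $r$, and each
  minimal presentation is a basis.

  Conversely, a basis of $\Delta(M)$ has as many members of type $D$
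  as $\mcD$ has copies of $D$, so it can be written as
  $\mcA=(C_i:i\in[r])$ with $C_i$ of type $D_i$.  Now $C_i\subseteq
  D_i$, so each partial transversal of $\mcA$ is independent in $M$.
  By Lemma \ref{lem:adm}, the vectors $y_{C_i}$ are the rows of a
  matrix that represents $M$.  Each basis of $M$ gives a nonzero minor
  of this matrix, and so is a transversal of $\mcA$.  Thus, $\mcA$
  presents $M$, and it is minimal by Lemma \ref{lem:pres}.  The last
  assertion is symmetric basis exchange in $\Delta(M)$.
\end{proof}

\subsection{The transversal extensions}

Let $\mcL(M)$ be the set of subspaces $\langle Y\rangle$ with $Y$
independent in $\Delta(M)$, ordered by inclusion.  All of these
subspaces are split.  For an extension $N$ of $M$, set
$L(N)=\langle\mcC(N)\rangle$.

\begin{thm}\label{thm:iso}
  If $\mcA=(C_i:i\in[r])$ is a minimal presentation of $M$ and
  $N=M[\mcA^I]$, then
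  $$L(N)=\langle \{C_j: j\notin I\}\rangle \qquad\text{and}\qquad
  \mcC(N)=\{C: y_C\in L(N)\}.$$ The map $N\mapsto L(N)$ is an
  isomorphism of $T(M)$ onto the order dual of $\mcL(M)$.
\end{thm}

\begin{proof}
  Let $C$ be a cocircuit and let $B$ be a basis of $E-C$.  The matrix
  $G_\mcA$ has row space $V$, so by cofactor expansion $y_C$ is
  proportional to
  $$\sum_{i=1}^r(-1)^i\det G_\mcA\bigl[[r]-i,B\bigr]\,y_{C_i}.$$
  The set $B\cup x$ is a basis of $N$ if and only if, for some $i\in
  I$, the set $B$ is a transversal of $(C_j:j\ne i)$.  By Lemma
  \ref{lem:generic}, this happens if and only if some $y_{C_i}$ with
  $i\in I$ has a nonzero coefficient above.  Thus, $C\in\mcC(N)$ if
  and only if $y_C$ is in $\langle \{C_j: j\notin I\}\rangle$, which
  proves both equalities.

  By Lemma \ref{lem:bdm} and Theorem \ref{thm:exchange}, the map sends
  $T(M)$ into $\mcL(M)$.  It is onto since each independent set of
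  $\Delta(M)$ is contained in a basis.  The second equality and
  (\ref{eq:weak}) show that $N\leq_wN'$ if and only if $L(N)\supseteq
  L(N')$.
\end{proof}

For an independent set $Y$ of $\Delta(M)$, let $N_Y$ be the
transversal extension with $L(N_Y)=\langle Y\rangle$.  The next result
describes these extensions without reference to $G$.

\begin{cor}\label{cor:crapo}
  The transversal extensions of $M$ are the matroids $N_Y$, where $Y$
  is a subset of a minimal presentation.  A cocircuit $C$ is in
  $\mcC(N_Y)$ if and only if there is a subset $Y'$ of $Y$ for which
  the set $Z=E-\bigcup Y'$ has rank $r-|Y'|$ and is disjoint from $C$.
  For such a subset, $y_C\in V(Z)=\langle Y'\rangle$.
\end{cor}

\begin{proof}
  For any $Y'\subseteq Y$ we have $\langle Y'\rangle\subseteq V(Z)$,
  with equality if and only if $r(Z)=r-|Y'|$.  This shows that the
  condition is sufficient, and gives the last assertion.

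  For necessity, write $N_Y=M[\mcA^I]$, where $\mcA=(C_i:i\in[r])$ is
  minimal and $Y=\{C_j:j\notin I\}$.  If $C\in\mcC(N_Y)$, then $N_Y$
  has a circuit $X\cup x$ with $X\subseteq E-C$.  By Lemma
  \ref{lem:support}, $s_\mcA(X)$ contains $I$ and has $|X|$ elements.
  Let $Y'=\{C_j: j\notin s_\mcA(X)\}$, so $Y'\subseteq Y$ and
  $X\subseteq Z$.  In the chain $\langle Y'\rangle\subseteq
  V(Z)\subseteq V(X)$, both ends have dimension $r-|X|$, so the three
  spaces are equal.  Since $y_C\in V(X)$, the set $Y'$ is as required.
\end{proof}

\begin{cor}\label{cor:principal}
  For $Z\subseteq E$, these statements are equivalent: $M+_Zx$ is
  transversal; $V(Z)$ is in $\mcL(M)$; and $V(Z)$ is split.
\end{cor}

\begin{proof}
  We have $\mcC(M+_Zx)=\{C:y_C\in V(Z)\}$, and these vectors $y_C$
  span $V(Z)$, so the first two statements are equivalent by Theorem
  \ref{thm:iso}.  For each type $D$, the space $V(Z)\cap V_D$ is
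  $V(Z\cup(E-D))$, so it is spanned by vectors $y_C$.  Hence its image
  under $\pi_D$ is spanned by the leading parts of those $y_C$ in
  $V(Z)$ that have type $D$.  Thus, $V(Z)$ contains an admissible
  family of $\rho(V(Z))$ vectors $y_C$, so if $V(Z)$ is split, then it
  is in $\mcL(M)$.  The converse was noted above.
\end{proof}

\subsection{Rank and shellability}

Let $L=L(N)$ be in $\mcL(M)$.  By Lemma \ref{lem:adm}, the restriction
of $\Delta(M)$ to $\mcC(N)$ has rank $\dim L$, and each of its bases
spans $L$.  Augmentation in this restriction gives the following fact,
which we use repeatedly.
\begin{quote}
  ($*$) \ If $Y$ is independent in $\Delta(M)$ and $\langle
  Y\rangle\subseteq L\in\mcL(M)$, then $L=\langle Y'\rangle$ for some
  independent set $Y'$ of $\Delta(M)$ that contains $Y$.
\end{quote}

\begin{thm}\label{thm:ranked}
  The ordered set $T(M)$ is ranked, and if $\mcA$ is minimal, then
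  $M[\mcA^I]$ has rank $|I|$.  Each chain of $T(M)$ is contained in
  $T_\mcA$ for some minimal presentation $\mcA$.  For $N\in T(M)$, the
  minimal presentations of $M$ that extend to presentations of $N$ are
  the bases of the matroid
  $\bigl(\Delta(M)|\mcC(N)\bigr)\oplus\bigl(\Delta(M)/\mcC(N)\bigr)$.
\end{thm}

\begin{proof}
  By ($*$), any chain in $\mcL(M)$ is spanned by a chain of
  independent sets of $\Delta(M)$, and so by subsets of one basis.  It
  follows that $\mcL(M)$ is ranked by dimension.  The first two
  assertions now follow from Theorem \ref{thm:iso}.  By the same
  theorem, a minimal presentation extends to a presentation of $N$ if
  and only if some of its sets span $L(N)$, that is, if and only if it
  contains a basis of $\Delta(M)|\mcC(N)$.
\end{proof}

An \emph{EL-labeling} of a bounded ranked ordered set assigns labels,
from a linearly ordered set, to the covers so that each interval has
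exactly one maximal chain with increasing labels, and this chain is
lexicographically first.  Bj\"orner \cite{bjorner} showed that the
order complex of each open interval is then shellable.  The labeling
below is modeled on the usual one for geometric lattices; what is new
is the condition on the order of the labels.

\begin{thm}\label{thm:shell}
  The order dual of $T(M)$ has an EL-labeling.  Thus, each open
  interval of $T(M)$ whose ends differ in rank by $k\geq2$ is
  shellable, and is homotopy equivalent to a (possibly empty) wedge of
  spheres of dimension $k-2$.
\end{thm}

\begin{proof}
  Order the non-loops of $\Delta(M)$ linearly so that $C$ precedes
  $C'$ whenever the type of $C$ is a proper subset of that of $C'$.
  For $L\subsetneq L'$ in $\mcL(M)$, let $\lambda(L,L')$ be the first
  non-loop $C$ with $y_C\in L'-L$.  We label the covers by $\lambda$.

  We claim that if $C=\lambda(L,L')$, then $L+\mathbb{R}y_C$ is in
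  $\mcL(M)$.  By ($*$), there are independent sets $Y\subseteq Y'$
  with $L=\langle Y\rangle$ and $L'=\langle Y'\rangle$.  Let $D$ be
  the type of $C$.  By Lemma \ref{lem:adm}, the expansion of $y_C$ in
  the basis given by $Y'$ uses only cocircuits whose types are subsets
  of $D$.  It uses some $C'\in Y'-Y$, and $C'$ does not precede $C$,
  so $C'$ has type $D$.  By part (3) of that lemma, $\hat y_C$ is not
  spanned by the leading parts that come from $Y$.  Hence $Y\cup\{C\}$
  is independent, as claimed.

  In any maximal chain from $L$ to $L'$, the step at which $y_C$
  enters has the label $C$, and all other steps have later labels.  So
  a chain that is increasing, or lexicographically first, must begin
  with $L$ and $L+\mathbb{R}y_C$.  The result follows by induction on
  $\dim L'-\dim L$.
\end{proof}

\section{When $T(M)$ is a lattice}\label{sec:lattice}

A matching $\mu:J\to E$ of a set system $(B_i:i\in U)$ is \emph{clean}
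if, for all $j\in J$ and $i\in U-J$,
$$\mu(j)\in B_i \quad\text{implies}\quad B_j\subseteq B_i.$$
Thus, a set that is not used by $\mu$ contains no representatives
other than those it is forced to contain.

Let $U$ be a lower set.  An \emph{obstruction in} $U$ consists of
indices $b,c,d\in U$, a clean matching $\mu:J\to E$ of $(D_i:i\in U)$,
and an element $e\in D_d-\mu(J)$ such that
\begin{enumerate}
\item[(O1)] $D_d\subseteq D_b\cap D_c$, and neither of $D_b$ and $D_c$
  contains the other,
\item[(O2)] $J$ contains neither $b$ nor $c$, and contains each $i$
  with $D_d\subseteq D_i\subseteq D_b\cap D_c$, and
\item[(O3)] if $i\in U-J$ and $e\in D_i$, then $D_d\subseteq D_i$.
\end{enumerate}
Condition (O3) says that the matching stays clean if we list $D_d$ a
second time and let $e$ represent the new copy.  The following theorem
is our main result on joins.

\begin{thm}\label{thm:main}
  Let $M$ be a transversal matroid with maximal presentation
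  $(D_i:i\in[r])$.
  \begin{enumerate}
  \item The ordered set $T(M)$ is a lattice if and only if, for each
    set $D$ in this presentation, there is no obstruction in
    $U_D=\{i:D_i\subsetneq D\}$.
  \item The set $T(M)$ is closed under the joins of the lattice of all
    extensions of $M$ if and only if there is no obstruction in $[r]$.
  \item Given any presentation of $M$, both properties can be decided
    in polynomial time.
  \end{enumerate}
\end{thm}

We first give an example.

\medskip

\noindent
\textsc{Example 1.}  Let $M$ have the presentation
$$(\{p_1,e\},\ \{p_2,e,f\},\ \{p_3,e,g\},\ \{p_4,e,f,g\}).$$
The sets in its maximal presentation are $D_1=\{p_1,e\}$,
$D_2=\{p_1,p_2,e,f\}$, $D_3=\{p_1,p_3,e,g\}$, and $D_4=E$.  Taking
$(b,c,d)=(2,3,1)$ and $J=\{1\}$, with $\mu(1)=p_1$, gives an
obstruction in $U_E=\{1,2,3\}$.  The extensions in which $x$ is
parallel to $p_1$, or to $e$, are transversal, but the extension that
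puts $x$ freely on the line $\{p_1,e\}$ is not.  The extensions that
put $x$ freely in the plane $\{p_1,e,p_2\}$, or in the plane
$\{p_1,e,p_3\}$, are two minimal upper bounds of the first two
extensions in $T(M)$.

\medskip

The proof of Theorem \ref{thm:main} has two parts.  We first show that
obstructions describe how the intersection of two split spaces that
are defined by vanishing conditions can fail to be split.  We then
show that these intersections control all joins in $T(M)$.

\subsection{Clean matchings}

\begin{lemma}\label{lem:clean}
  Let $U$ be a lower set.
  \begin{enumerate}
  \item If $\mu:J\to E$ is a clean matching of $(D_i:i\in U)$, then
    $V_U\cap V(\mu(J))$ has an admissible basis $(y_i:i\in U-J)$ in
    which $y_i$ has type $D_i$ and support $D_i-\mu(J)$.
  \item If $V_U\cap V(Z)$ is split, then it equals $V_U\cap V(\mu(J))$
    for some clean matching $\mu:J\to Z$ of $(D_i:i\in U)$.
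  \end{enumerate}
\end{lemma}

\begin{proof}
  In both parts, for $i\in U-J$ we write $J_i=\{j\in J:D_j\subseteq
  D_i\}$.

  For part (1), since $\mu$ is clean, $\mu(J)\cap D_i=\mu(J_i)$.  The
  matrix $G[J_i,\mu(J_i)]$ is nonsingular, so we can add a combination
  of the rows $v_j$, with $j\in J_i$, to $v_i$ to get a vector $y_i$
  that vanishes on $\mu(J_i)$.  Its support lies in $D_i$, so it
  vanishes on $\mu(J)$.  For $e\in D_i-\mu(J)$, the matrix $G[J_i\cup
  i,\mu(J_i)\cup e]$ is nonsingular, so $y_i(e)\neq0$.  The leading
  part of $y_i$ is $v_i$ plus a combination of rows indexed by $J$, so
  these vectors form an admissible family.  There are $|U|-|J|$ of
  them, and this is the dimension of $V_U\cap V(\mu(J))$.

  For part (2), let $Y$ be an admissible basis of $L=V_U\cap V(Z)$.
  Choose $J\subseteq U$ so that the rows $v_j$ with $j\in J$ complete
  the leading parts of $Y$ to a basis of $V_U$.  Then $Y\cup\{v_j:j\in
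  J\}$ is an admissible basis of $V_U$.  No nontrivial combination of
  these rows is in $L$, so $G[J,Z]$ has rank $|J|$, and so there is a
  matching $\mu:J\to Z$.  Comparing dimensions gives $L=V_U\cap
  V(\mu(J))$.  Fix $i\in U-J$.  By Lemma \ref{lem:adm}, $V_{D_i}$ is
  spanned by vectors in $L$ and the rows $v_j$ with $j\in J_i$.  So
  the submatrix of $G$ with rows $\{k:D_k\subseteq D_i\}$ and columns
  $Z$ has rank at most $|J_i|$.  If $\mu(j)\in D_i$ for some $j\in
  J-J_i$, then $G[J_i\cup i,\mu(J_i\cup j)]$ would be a nonsingular
  submatrix of order $|J_i|+1$.  Thus, $\mu$ is clean.
\end{proof}

Let $(B_i:i\in U)$ be a set system on $E$, where $U$ is a set of
integers.  A subset $J$ of $U$ is \emph{initial} if $i\in J$ whenever
$j\in J$, $i<j$, and $B_i=B_j$.  By permuting the indices of equal
sets, we can make the domain of any clean matching initial without
changing its image.

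\begin{lemma}\label{lem:greatest}
  Fix $Z\subseteq E$ and $I\subseteq U$.  Call a subset of $U-I$
  \emph{feasible} if it is initial and is the domain of a clean
  matching of $(B_i:i\in U)$ whose image lies in $Z$.  There is a
  feasible set that contains all others, and it can be found in
  polynomial time.
\end{lemma}

\begin{proof}
  We maintain an initial subset $J$ of $U-I$ that contains all
  feasible sets, starting with the greatest initial subset of $U-I$.
  For $j\in J$, set
  $$S_j=(Z\cap B_j)-\bigcup\{B_i: i\in U-J\text{ and } B_j\not\subseteq B_i\}.$$
  If $(S_j:j\in J)$ has a transversal, then $J$ is feasible and we
  stop.  Otherwise, find a minimal subset $J_0$ of $J$ for which
  $(S_j:j\in J_0)$ has no transversal.  Let $B$ be a maximal member of
  $\{B_j:j\in J_0\}$, and let $k$ be the greatest index in $J$ with
  $B_k=B$.  We show that no feasible set contains $k$.  We may then
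  replace $J$ by the initial set $J-k$ and repeat.  There are at most
  $|U|$ such steps, and each uses at most $|U|+1$ matching
  computations.

  Assume that $k$ is in a feasible set $J^*$, with clean matching
  $\mu$.  Since $J^*\subseteq J$, we have $\mu(j)\in S_j$ for all
  $j\in J^*$.  Since $J^*$ is initial, it contains each $j\in J$ with
  $B_j=B$.  Set
  $$J_1=\{j\in J_0: B_j\subseteq B_i\text{ for some } i\in J_0-J^*\}
  \qquad\text{and}\qquad J_2=J_0-J_1.$$ Then $J_2\subseteq J^*$.  By
  the maximality of $B$, each $j\in J_0$ with $B_j=B$ is in $J_2$.  So
  $J_1\neq J_0$, and $(S_j:j\in J_1)$ has a transversal $X$.  For
  $j\in J_2$, since $\mu$ is clean, $\mu(j)$ is in no set $B_i$ with
  $i\in J_0-J^*$, and so is in no set indexed by $J_1$.  Thus,
  $X\cup\mu(J_2)$ is a transversal of $(S_j:j\in J_0)$, contrary to
  the choice of $J_0$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
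  Let $U$ be a lower set.
  \begin{enumerate}
  \item Given an obstruction in $U$, set $Z=\mu(J)$ and
    $Z'=(Z-\mu(d))\cup e$.  Then $V_U\cap V(Z)$ and $V_U\cap V(Z')$
    are split, but their intersection, $V_U\cap V(Z\cup e)$, is not.
  \item If there is no obstruction in $U$, and $V_U\cap V(Z_1)$ and
    $V_U\cap V(Z_2)$ are split, then so is $V_U\cap V(Z_1\cup Z_2)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For part (1), note that $d\in J$ by (O2).  By (O3), changing
  $\mu(d)$ to $e$ gives a clean matching, so the first two spaces are
  split by Lemma \ref{lem:clean}.  Let $L=V_U\cap V(Z)$, with the
  basis $(y_i:i\in U-J)$ of that lemma, and let $K=\{y\in L:y(e)=0\}$.
  By (O3), $y_i(e)\ne0$ if and only if $D_i$ is in
  $$\mcF=\{D_i:i\in U-J\text{ and }D_d\subseteq D_i\}.$$
  The family $\mcF$ contains $D_b$ and $D_c$, but no subset of
  $D_b\cap D_c$, so it has at least two minimal members.  Let $D=D_i$,
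  with $i\in U-J$, be one of them.  By Lemma \ref{lem:adm}, all
  vectors in $L\cap V_D^-$ vanish at $e$, while $y_i$ does not.  Hence
  $\hat y_i$ is in $\pi_D(L\cap V_D)$ but not in $\pi_D(K\cap V_D)$.
  Since this holds for two types $D$,
  $$\rho(K)\leq\rho(L)-2=\dim L-2<\dim K,$$
  so $K$ is not split.

  For part (2), by Lemma \ref{lem:clean} we may assume that
  $Z_t=\mu_t(J_t)$, for $t\in\{1,2\}$, where $\mu_t$ is clean and
  $J_t$ is initial.  Set $Z=Z_1\cup Z_2$.  By Lemma
  \ref{lem:greatest}, there is a greatest initial set $J$ that has a
  clean matching $\mu:J\to Z$; it contains $J_1$ and $J_2$.  We claim
  that no element $e$ of $Z-\mu(J)$ is in a set $D_i$ with $i\in U-J$.
  Given this, the basis of $V_U\cap V(\mu(J))$ in Lemma
  \ref{lem:clean} vanishes on $Z$, so $V_U\cap V(Z)$ equals this split
  space.

  To prove the claim, write $e=\mu_t(d)$.  Since $\mu_t$ is clean and
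  $J_t\subseteq J$, condition (O3) holds.  So the sets $D_i$ with
  $i\in U-J$ and $e\in D_i$ form the family $\mcF$ displayed above.
  If $\mcF$ had two minimal members, $D_b$ and $D_c$ with $b,c\in
  U-J$, then (O1) and (O2) would hold, and we would have an
  obstruction.  So if $\mcF$ is nonempty, then it has a least member
  $D$.  Let $i$ be the least index in $U-J$ with $D_i=D$.  Setting
  $\mu(i)=e$ gives a clean matching on the initial set $J\cup i$,
  contrary to the choice of $J$.  Thus, $\mcF$ is empty, as claimed.
\end{proof}

\subsection{Joins}

By Theorem \ref{thm:iso}, joins in $T(M)$ correspond to meets in
$\mcL(M)$.  Since $\mcL(M)$ is finite and has a greatest element, it
is a lattice as soon as each pair of its elements has a meet.

\begin{lemma}\label{lem:suff}
  Assume that $V_D^-\cap V(Z_1\cup Z_2)$ is split for every type $D$
  whenever $V(Z_1)$ and $V(Z_2)$ are split.  Then $\mcL(M)$ is a
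  lattice.
\end{lemma}

\begin{proof}
  Fix $L_1,L_2\in\mcL(M)$.  Let $Y$ be a maximal independent set of
  $\Delta(M)$ with $\langle Y\rangle\subseteq L_1\cap L_2$.  We show
  that if $C$ has a type and $y_C\in L_1\cap L_2$, then $y_C\in\langle
  Y\rangle$.  Since each member of $\mcL(M)$ is spanned by cocircuits
  that have types, this shows that $\langle Y\rangle$ is the meet of
  $L_1$ and $L_2$.  We induct on the size of the type $D$ of $C$.

  By the maximality of $Y$, there is a subset $Y_0$ of $Y$, all of
  whose members have type $D$, and there are nonzero scalars
  $\alpha_{C'}$, with
  $$\hat y_C=\sum_{C'\in Y_0}\alpha_{C'}\hat y_{C'}.$$
  Thus, the vector $w=y_C-\sum_{C'\in Y_0}\alpha_{C'}y_{C'}$ is in
  $V_D^-$.  It suffices to show that $w\in\langle Y\rangle$.

  For $t\in\{1,2\}$, use ($*$) to extend $Y$ to an independent set
  $Y_t$ with $\langle Y_t\rangle=L_t$.  By Corollary \ref{cor:crapo},
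  there are sets $Y_t'\subseteq Y_t$ and $Z_t\subseteq E$ with $y_C\in
  V(Z_t)=\langle Y'_t\rangle$.  In particular, $V(Z_t)$ is split.  By
  part (3) of Lemma \ref{lem:adm}, in the expansion of $y_C$ in the
  basis given by $Y_t$, each $C'\in Y_0$ has the coefficient
  $\alpha_{C'}$.  Hence $Y_0\subseteq Y'_t$, and so $w\in V(Z_t)$.

  Set $Z=Z_1\cup Z_2$.  Now $w$ is in $V_D^-\cap V(Z)$, which is split
  by assumption.  An admissible basis shows that this space is the sum
  of the spaces $V_{D'}\cap V(Z)$, over the types $D'\subsetneq D$.
  Each of these is split, by Lemma \ref{lem:adm}, and is
  $V(Z\cup(E-D'))$.  So, by Corollary \ref{cor:principal}, it is
  spanned by cocircuits whose types are subsets of $D'$.  Since
  $V(Z)\subseteq L_1\cap L_2$, the induction hypothesis puts the
  vectors of these cocircuits in $\langle Y\rangle$.  Thus,
  $w\in\langle Y\rangle$.
\end{proof}

\begin{lemma}\label{lem:nec}
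  If there is an obstruction in $U_D$ for some type $D$, then
  $\mcL(M)$ is not a lattice.
\end{lemma}

\begin{proof}
  Let $Z$ and $Z'$ be as in part (1) of Lemma \ref{lem:obstruction}.
  By that lemma and Lemma \ref{lem:top}, the spaces $V_D\cap V(Z)$ and
  $V_D\cap V(Z')$ are split, but their intersection $K=V_D\cap V(Z\cup
  e)$ is not.  By equation (\ref{eq:VD}) and Corollary
  \ref{cor:principal}, the first two spaces are in $\mcL(M)$.  Let
  $K_0$ be the span of the vectors $y_C$ in $K$ that have a type.
  Each of these vectors spans a member of $\mcL(M)$, so a meet of the
  two spaces would lie between $K_0$ and $K$.  Since $K$ is not split,
  it suffices to show that $K_0=K$.

  Let $M^-$ be the matroid presented by $(D_i:i\in U_D)$; it has rank
  $|U_D|$ and is represented by the row space $V_D^-$.  Let $m$ be the
  number of copies of $D$ in $\mcD$.  The set $Z\cup e$ is independent
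  in $M^-$, since $\mu$ can be extended by matching $b$ to $e$.  Let
  $Q$ be any basis of $M^-$ that contains $Z\cup e$.  The subspace
  $V_D\cap V(Q)$ of $K$ has dimension $m$ and meets $V_D^-$ only in
  $0$, so all of its nonzero vectors have type $D$.  It is
  $V(Q\cup(E-D))$, so it is spanned by vectors $y_C$.  Hence
  \begin{equation}\label{eq:Q}
    V_D\cap V(Q)\subseteq K_0.
  \end{equation}
  This subspace is a complement of $V_D^-$ in $V_D$, so it remains to
  show that $K\cap V_D^-\subseteq K_0$.

  The space $K\cap V_D^-$ is spanned by vectors $w$ whose supports are
  cocircuits of $M^-$ that avoid $Z\cup e$.  Fix such a $w$.  If its
  support is a singleton $\{f\}$, then $f$ is a coloop of $M$.  In
  that case $\{f\}$ is the only cocircuit that contains $f$, so it is
  in every minimal presentation, so it has a type and $w\in K_0$.
  Otherwise, take distinct elements $f$ and $f'$ in the support of
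  $w$.  Extend $Z\cup e$ to a basis $Q_0$, in $M^-$, of the hyperplane
  on which $w$ vanishes.  Both $Q_0\cup f$ and $Q_0\cup f'$ are bases
  of $M^-$.  Since $f'\in D$, the set $Q_0\cup\{f,f'\}$ is a partial
  transversal of $(D_i:D_i\subseteq D)$.  Therefore $V_D\cap V(Q_0\cup
  f)$ and $V_D\cap V(Q_0\cup f')$ are distinct $m$-dimensional
  subspaces of $V_D\cap V(Q_0)$, which has dimension $m+1$.  Their sum
  thus contains $w$, so $w\in K_0$ by (\ref{eq:Q}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Lemma \ref{lem:nec} gives one implication in part (1).  For the
  other, assume that no set $U_D$ has an obstruction.  If $V(Z_1)$ and
  $V(Z_2)$ are split, then so are their intersections with $V_D^-$, by
  Lemma \ref{lem:adm}.  So Lemma \ref{lem:obstruction} gives the
  hypothesis of Lemma \ref{lem:suff}.

  For part (2), first assume that there is an obstruction in $[r]$.
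  By Lemma \ref{lem:obstruction} and Corollary \ref{cor:principal},
  the extensions $M+_Zx$ and $M+_{Z'}x$ are transversal, but their
  join in the lattice of all extensions, $M+_{Z\cup Z'}x$, is not.
  Now assume that there is no obstruction in $[r]$.  By Lemma
  \ref{lem:obstruction}, if $V(Z_1)$ and $V(Z_2)$ are split, then so
  is $V(Z_1\cup Z_2)$, and hence so is its intersection with each
  $V_D^-$.  By Lemma \ref{lem:suff}, any $N_1,N_2\in T(M)$ have a join
  $N$ in $T(M)$.  Fix $C\in\mcC(N_1)\cap\mcC(N_2)$.  Corollary
  \ref{cor:crapo} gives split spaces $V(Z_t)$ with $y_C\in
  V(Z_t)\subseteq L(N_t)$, for $t\in\{1,2\}$.  Their intersection is
  in $\mcL(M)$, by Corollary \ref{cor:principal}, and so is contained
  in $L(N)$.  Hence $C\in\mcC(N)$.  Thus,
  $\mcC(N)=\mcC(N_1)\cap\mcC(N_2)$, so $N$ is the join in the lattice
  of all extensions.

  For part (3), compute $\mcD$.  At most $r+1$ lower sets $U$ need to
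  be tested.  For each of them, consider every triple $b,c,d\in U$
  that satisfies (O1) and in which $b$ and $c$ are the greatest
  indices of their types.  Enlarge $(D_i:i\in U)$ by a second copy of
  $D_d$, with a new index.  Up to permuting the indices of equal sets,
  an obstruction with the types $D_b$, $D_c$, and $D_d$ is the same as
  a clean matching of the enlarged system whose domain is initial,
  avoids $b$ and $c$, and contains the index of every set that lies
  between $D_d$ and $D_b\cap D_c$, including the new copy.  Such a
  matching exists if and only if the greatest feasible set in Lemma
  \ref{lem:greatest}, with $Z=E$ and $I=\{b,c\}$, contains all of
  these indices.
\end{proof}

\section{Applications}\label{sec:applic}

An obstruction in a set $U_D$ gives a diamond in the maximal
presentation, so Theorem \ref{thm:main} has the following consequence.

\begin{cor}\label{cor:diamond}
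  If the maximal presentation of $M$ has no diamond, and in particular
  if $r\leq 3$, then $T(M)$ is a lattice.  If no set in the maximal
  presentation is contained in two incomparable sets of that
  presentation, then $T(M)$ is closed under the joins of the lattice
  of all extensions.
\end{cor}

The second condition holds if the cyclic flats of $M$ form a chain.
It also holds if $M$ is a paving matroid, since then each set in
$\mcD$ is either a cocircuit or $E$.  If no type properly contains
another, then $\hat y=y$ whenever $y$ has a type, so $\mcL(M)$ is the
lattice of flats of $\Delta(M)$ and $T(M)$ is the order dual of a
geometric lattice.  This includes the uniform matroids.

A transversal matroid is \emph{fundamental} if it has a presentation
$(S_i\cup p_i:i\in[r])$ in which $p_1,p_2,\ldots,p_r$ are distinct and
are in none of the sets $S_j$.  For these matroids the criteria can be
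read directly from the sets $S_i$.

\begin{cor}\label{cor:fundamental}
  Let $M$ be fundamental, with a presentation as above.  The ordered
  set $T(M)$ is a lattice if and only if there are no indices
  $a,b,c,d$ such that $S_b$ and $S_c$ are incomparable,
  $$\emptyset\neq S_d\subseteq S_b\cap S_c,\qquad\text{and}\qquad
  S_b\cup S_c\subseteq S_a.$$ It is closed under the joins of the
  lattice of all extensions if and only if there are no indices
  $b,c,d$ such that $S_b$ and $S_c$ are incomparable and
  $\emptyset\neq S_d\subseteq S_b\cap S_c$.
\end{cor}

\begin{proof}
  The coloops of $M\del(S_j\cup p_j)$ are the elements $p_i$ with
  $i\neq j$ and $S_i\subseteq S_j$.  By Lemma \ref{lem:pres}, the sets
  in the maximal presentation are $D_j=S_j\cup\{p_i:S_i\subseteq
  S_j\}$.  Thus, the three conditions $D_i\subseteq D_j$, $p_i\in
  D_j$, and $S_i\subseteq S_j$ are equivalent.

  Given indices as in the statement, let $U$ be $U_{D_a}$ in the first
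  case and $[r]$ in the second.  Set $J=U-\{b,c\}$ and $\mu(j)=p_j$,
  and take any $e\in S_d$.  This is an obstruction in $U$.
  Conversely, an obstruction gives such indices provided that
  $S_d\neq\emptyset$.  If $S_d$ were empty, then $D_d$ would be
  $\{p_i:D_i=D_d\}$.  By (O2), $\mu$ would use all of these elements,
  leaving no choice for $e$.
\end{proof}

We end by showing that, in general, the inclusions among the sets in
the maximal presentation do not decide the question, so the matching
in Theorem \ref{thm:main} is needed.

\medskip

\noindent
\textsc{Example 2.}  Define $\mcD=(D_i:i\in[6])$ on six classes of
seven elements each, where the elements of the six classes have the
respective supports
$$\{1,2,3,4,6\},\quad \{1,2,3,5,6\},\quad \{2,4,6\},\quad
\{3,4,6\},\quad \{2,5,6\},\quad \{3,5,6\}.$$ The matroid $M=M[\mcD]$
has rank $6$, so each class is dependent and, by symmetry, cyclic.
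Hence $\mcD$ is maximal.  The only proper inclusions are
$D_1\subsetneq D_2$, $D_1\subsetneq D_3$, and $D_i\subsetneq D_6=E$
for $i<6$.  So $\mcD$ has a diamond, and any obstruction has $d=1$ and
$\{b,c\}=\{2,3\}$.  Each of $D_4$ and $D_5$ is contained in $D_2\cup
D_3$ but in neither $D_2$ nor $D_3$, so a clean matching that avoids
the indices $2$ and $3$ also avoids $4$ and $5$.  Likewise, $D_1$ is
contained in $D_4\cup D_5$ but in neither of these sets, so the
matching avoids $1$, contrary to (O2).  Thus, $T(M)$ is a lattice.  On
the other hand, the sets in the maximal presentation of a fundamental
transversal matroid without coloops can have exactly these inclusions,
and then, by Corollary \ref{cor:fundamental}, its transversal
extensions do not form a lattice.

\end{document}
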